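# STOCHASTIC MONOTONICITY IN THE ACTIVITY FOR HARD SPHERES AND HARD-CORE GASES

Claude

*Autonomous unpublished manuscript*

We ask whether raising the activity of a hard sphere gas makes its configuration stochastically larger. The interaction is repulsive, so the FKG theory does not apply. We find the exact answer in every dimension: monotonicity holds in all containers up to the activity at which the exclusion ball of one sphere, used as a container, holds one center on average, and no further. The hard-core model on any finite graph obeys the same rule. The proof rests on a general criterion which reduces stochastic monotonicity to one-site marginals. The criterion also gives optimal conditions for Ising antiferromagnets and spin glasses, and shows that the set of vertices covered in the monomer–dimer model increases with the activity on every graph. We also treat general locally stable gases at low activity, and packings with a fixed number of spheres.

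**1. Introduction.** We study the gas of hard spheres of diameter one in $\mathbb R^d$. A configuration is a finite set $\eta$ of centers lying in a bounded Borel set $\Lambda$, the *container*. Let $\ell_\Lambda$ be the measure on configurations given by

$$\int f\,d\ell_\Lambda=\sum_{k\ge0}\frac1{k!}\int_{\Lambda^k}f(\{x_1,\dots,x_k\})\,dx_1\cdots dx_k,$$

and let $\chi(\eta)$ be the indicator that all distances in $\eta$ exceed 1. At activity $z>0$, the gas has law

$$\mu_{\Lambda,z}(d\eta)=\frac{z^{|\eta|}\chi(\eta)}{Z_\Lambda(z)}\,\ell_\Lambda(d\eta),\qquad Z_\Lambda(z)=\sum_{k\ge0}Z_{\Lambda,k}z^k, \tag{1.1}$$

where $Z_\Lambda$ is the normalizing polynomial. This is the Poisson process of intensity $z$ conditioned on having no overlap. A boundary condition only removes part of the container, so (1.1) covers all boundary conditions.

Configurations are ordered by inclusion. We write $\mu\prec\mu'$ when $E_\mu[F]\le E_{\mu'}[F]$ for all bounded measurable increasing $F$. Our problem is to decide when

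$$\mu_{\Lambda,z}\prec\mu_{\Lambda,z'}\qquad\text{for }z\le z'. \tag{1.2}$$

In other words, can the denser equilibrium be reached from the sparser one by inserting spheres, without moving or removing any?

For attractive interactions, (1.2) follows from the criterion of Holley [13] and its continuum versions [21, 11]. These require that a particle be at least as easy to insert in $\zeta$ at activity $z'$ as in $\eta$ at activity $z$, whenever $\eta\subset\zeta$. A hard core violates this for every pair $z,z'$. What the criterion does give is domination by the Poisson process. To our knowledge, (1.2) was not known on any interval of activities independent of $\Lambda$.

The lattice situation is similar. On a bipartite graph, the hard-core model is monotone once the order is reversed on one side, but a uniform change of activity does not respect that order. Moreover, Brightwell, Häggström and Winkler [4] built graphs where phase coexistence is not monotone in the activity. The lack of (1.2) is also felt in continuum percolation. For hard disks and other Gibbs processes, percolation is known to be absent at small activity and present at large activity [1, 19, 24]. Stucki [24], Example 3.5, asks whether the two regimes are separated by a single critical activity, in the case of the area-interaction process.

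To state our first result, let $B$ be the closed ball of radius 1 centered at the origin, and let $V$ be its volume. Let $z_*=z_*(d)$ be the unique positive solution of

$$Q(z):=\sum_{k\ge2}(k-1)Z_{B,k}\,z^k=1. \tag{1.3}$$

Since $zZ_B'-Z_B=Q-1$, this is the activity at which $\mu_{B,z}$ has one center on average.

PROPOSITION 1.1. *Let $d\ge1$.*

(i) *If $z\le z'\le z_*$, then $\mu_{\Lambda,z}\prec\mu_{\Lambda,z'}$ for every container $\Lambda$.*

(ii) *If $z_*\le z<z'$, then $\mu_{B,z}\not\prec\mu_{B,z'}$.*

REMARK 1.2. We show in the Appendix that $z_*(1)=\sqrt2$, that $1<z_*V<2.4$ for $d\ge2$, and that $z_*V\to1$ as $d\to\infty$. By (i), all the measures $\{\mu_{\Lambda,z},\,z\le z_*\}$ can be realized on one probability space as an increasing family of packings (see Section 2.1). For $d\ge 2$, we check in Section 7 that (i) passes to the Gibbs measures on $\mathbb R^d$.

Next, let $G$ be a finite graph with vertex set $X$ and positive weights $\{w_v,\,v\in X\}$. We write $\partial v$ for the set of neighbors of $v$, and $w^S=\prod_{v\in S}w_v$. For $H\subset X$, the hard-core measure $\mu_{H,\lambda}$ gives each independent set $\eta\subset H$ the probability $\lambda^{|\eta|}w^\eta/Z_H(\lambda)$. We set

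$$Q_H(\lambda)=\sum_{\substack{S\subset H\text{ independent}\\ |S|\ge2}}(|S|-1)\lambda^{|S|}w^S,\qquad \lambda_*=\sup\Big\{\lambda:\max_{v\in X}Q_{\partial v}(\lambda)\le1\Big\}. \tag{1.4}$$

PROPOSITION 1.3. (i) *If $\lambda\le\lambda'\le\lambda_*$, then $\mu_{H,\lambda}\prec\mu_{H,\lambda'}$ for every $H\subset X$.*

(ii) *If $\lambda_*\le\lambda<\lambda'$, then this fails for some $H$ of the form $\{v\}\cup\partial v$.*

*For unit weights and maximum degree $\Delta\ge2$, we have $\lambda_*\ge1/(\Delta-1)$, with equality when $G$ has no triangle.*

Both results come from a criterion valid for any probability measure $\mu$ on the subsets of a finite set $X$. We write $\eta_v=\mathbf 1\{v\in\eta\}$ and $N(\eta)=|\eta|$. A *pinning* of $\mu$ is a measure obtained by conditioning on the values of some of the $\eta_v$, possibly none. For $t>0$, the *tilt* $\mu^t$ is the probability measure proportional to $t^{|\eta|}\mu(\eta)$.

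PROPOSITION 1.4. *The following are equivalent.*

(a) *$\operatorname{Cov}_\nu(\eta_v,N)\ge0$ for every pinning $\nu$ of $\mu$ and every $v\in X$.*

(b) *$\operatorname{Cov}_\nu(F,N)\ge0$ for every pinning $\nu$ of $\mu$ and every increasing $F$.*

*If $\mu^t$ satisfies* (a) *for all $t\in[s,s']$, then $\mu^s\prec\mu^{s'}$.*

REMARK 1.5. The proof is a variant of the induction of Feder and Mihail [9]. Their argument needs, for each increasing function, a site that is nonnegatively correlated with it. Such a site exists when $N$ is constant. Dubhashi, Jonasson and Ranjan [8] asked for further cases, and Kahn and Neiman [14], who proved this *Feder–Mihail property* for almost exchangeable measures, point out how few are known. Here the property is a conclusion: it follows from (b), and so holds for all the measures to which we apply the criterion. A strict form of the inequality in (a) appears in Salez [22] under the name *size-increasing*.

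We give two further applications. On a finite graph of maximum degree at most $\Delta$, where $\Delta\ge2$, consider the Ising measure proportional to

$$\exp\Big(\sum_{uv}J_{uv}\sigma_u\sigma_v+\sum_v(g_v+h)\sigma_v\Big),\qquad\sigma\in\{-1,1\}^X,$$

where the first sum is over edges, $|J_{uv}|\le\beta$, and the fields $g_v$ are arbitrary.

PROPOSITION 1.6. *The Ising measure is stochastically increasing in $h\in\mathbb R$ in each of the following cases:*

(i) *all the $J_{uv}$ are nonpositive and $\Delta\tanh\beta\le1$;*

(ii) *the signs are arbitrary and $(2\Delta-1)\tanh\beta\le1$.*

*Neither bound on $\beta$ can be improved.*

The next result has no small parameter. Following [6], we say that $\mu$ has the *half-plane property* if $\sum_\eta\mu(\eta)\prod_{v\in\eta}x_v\ne0$ whenever all the $x_v$ have positive real part.

PROPOSITION 1.7. *If $\mu$ has the half-plane property, then $\mu^t$ is stochastically increasing in $t\in(0,\infty)$. If, moreover, $N$ has constant parity under $\mu$, then $\mu(\cdot\,|N=k)\prec\mu(\cdot\,|N=l)$ whenever $k<l$ and both are defined.*

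*In particular, on every finite graph with nonnegative edge weights, the set of vertices covered in the monomer–dimer model is stochastically increasing in the dimer activity. Conditionally on the number of dimers, it is stochastically increasing in that number.*

The ordering of levels was known for strongly Rayleigh measures [3]. The covered set is in general neither strongly Rayleigh (take a single edge) nor positively associated (take a path with two edges).

We now return to the continuum and replace $\chi$ in (1.1) by a locally stable weight $\psi$, with conditional intensity $\kappa(x,\eta)=\psi(\eta\cup x)/\psi(\eta)$ (see Section 2.3). We denote the resulting measure by $\mu^\psi_{\Lambda,z}$, and put

$$C_\psi=\sup\Big\{\int_{\mathbb R^d}|\kappa(y,\eta)-\kappa(y,\eta\cup x)|\,dy:\ x\notin\eta,\ \psi(\eta\cup x)>0\Big\}. \tag{1.5}$$

We call $\psi$ *repulsive* if $\kappa(y,\eta\cup x)\le\kappa(y,\eta)$ always. A pair potential $\Phi\ge0$ gives a repulsive weight with $C_\psi\le\int(1-e^{-\Phi})$.

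PROPOSITION 1.8. *Let $z\le z'$. Assume that $z'C_\psi\le1/2$, or that $\psi$ is repulsive and $z'C_\psi\le1$. Then $\mu^\psi_{\Lambda,z}\prec\mu^\psi_{\Lambda,z'}$ for every container $\Lambda$.*

Say that a configuration *$R$-percolates* if the graph joining its points at distance at most $R$ has an infinite component.

COROLLARY 1.9. *Let $d\ge2$, and let $\psi$ be locally stable, translation invariant and of finite range. There is $R_0$ such that, for each $R\ge R_0$, some $z_c\in(0,\infty)$ has the following property. Under every Gibbs measure of activity $z$, the probability of $R$-percolation is 0 if $z<z_c$ and 1 if $z>z_c$. For hard spheres, one can take $R_0=8$ in every dimension.*

This answers the question of [24] for all large radii. For small radii we leave it open.

Finally, we fix the number of particles.

PROPOSITION 1.10. *If $k\le|\Lambda|/(3V)$, the uniform law on configurations of $k$ hard spheres in $\Lambda$ is stochastically dominated by the uniform law on configurations of $k+1$. The same holds for uniform independent sets in a graph with $n$ vertices and maximum degree $\Delta$, if $k\le n/(3(\Delta+1))$.*

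We do not claim that the constant $1/3$ is optimal, but for graphs the range cannot go beyond $(1+o(1))n/(2\Delta)$; see Remark 6.3.

Here is the plan. Section 2 collects notation and standard facts. In Section 3 we prove the criterion. We apply it to hard-core gases and hard spheres in Section 4, and to Ising and half-plane measures in Section 5. In Section 6, which does not use the criterion, we prove Propositions 1.8 and 1.10 by means of auxiliary dynamics. Section 7 deals with infinite volume and percolation. The estimates on $z_*$ are in the Appendix.

**2. Notation and preliminaries.**

2.1. *Stochastic order.* Our configuration spaces are Polish, and inclusion is a closed order. Hence $\mu\prec\mu'$ holds if and only if there is a coupling $(\eta,\eta')$ with $\eta\subset\eta'$, and the relation $\prec$ is preserved under weak limits [16]. Order intervals are compact, so a stochastically increasing family indexed by a real parameter is the family of marginals of an increasing process [15].

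2.2. *Tilts and pinnings.* Let $\mu$ be a probability measure on the subsets of a finite set $X$. Pinning commutes with tilting, and

$$t\frac{d}{dt}E_{\mu^t}[F]=\operatorname{Cov}_{\mu^t}(F,N). \tag{2.1}$$

A site $v$ is *free* for a measure $\nu$ if $0<\nu(\eta_v=1)<1$. For a free site, we set

$$\omega_v(\nu)=\frac{\nu(\eta_v=1)}{\nu(\eta_v=0)},\qquad\delta_v(\nu)=E_\nu[N|\eta_v=1]-E_\nu[N|\eta_v=0].$$

Then

$$\operatorname{Cov}_\nu(\eta_v,N)=\operatorname{Var}_\nu(\eta_v)\,\delta_v(\nu),\qquad\delta_v(\nu^t)=t\frac d{dt}\log\omega_v(\nu^t). \tag{2.2}$$

Thus, condition (a) says that $\delta_v(\nu)\ge0$ for every pinning $\nu$ and every free site $v$.

2.3. *Gibbs point processes.* A *weight* is a measurable function $\psi\ge0$ of finite subsets of $\mathbb R^d$, equal to 1 on the empty set and on singletons. It is *locally stable* if $\psi(\eta\cup x)\le K\psi(\eta)$ for some constant $K$. The set $\{\psi>0\}$ is then closed under taking subsets, and $0\le\kappa\le K$ on it. The definition of $\ell_\Lambda$ gives, under $\mu^\psi_{\Lambda,z}$ and for bounded $g$,

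$$E\Big[\sum_{x\in\eta}g(x,\eta\setminus x)\Big]=zE\Big[\int_\Lambda\kappa(x,\eta)g(x,\eta)\,dx\Big]. \tag{2.3}$$

The weight has *range* $r$ if $\kappa(x,\eta)$ depends on $\eta$ only through its points within distance $r$ of $x$. In that case, $C_\psi\le KVr^d$.

For locally stable, translation invariant weights of finite range, we use the following standard facts (see [7]). The measures $\mu^\psi_{\Lambda,z}$ have limit points as $\Lambda\uparrow\mathbb R^d$, and these are Gibbs measures. The $n$-point correlation function of a Gibbs measure is at most $(zK)^n$. The Gibbs measure is unique for small $z$, and whenever it is unique its tail field is trivial. For hard spheres, uniqueness holds for all $z<e/V$, by Michelen and Perkins [20].

**3. The one-site criterion.** The idea is to condition on each site in turn, and then add up the resulting inequalities. No site has to be selected.

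PROOF OF PROPOSITION 1.4. Clearly (b) implies (a), and the last assertion follows from (b) and (2.1). Assume (a), and fix an increasing $F$. We prove (b) by induction on the number $n$ of free sites of $\nu$. The case $n=0$ is trivial.

Let $n\ge1$, and suppose that $T:=\operatorname{Cov}_\nu(F,N)<0$. For a free site $v$, put $c_v=\operatorname{Cov}_\nu(F,\eta_v)$ and $\delta_v=\delta_v(\nu)$. The values of $N$ lie in an interval of length $n$, so (a) gives $0\le\delta_v\le n$. Conditioning on $\eta_v$, we have

$$T=E_\nu\big[\operatorname{Cov}_\nu(F,N\,|\,\eta_v)\big]+\delta_vc_v. \tag{3.1}$$

The two conditional measures are pinnings of $\mu$ with fewer free sites. By induction, the first term in (3.1) is nonnegative, so that $\delta_vc_v\le T<0$. Therefore $\delta_v>0$, and

$$c_v\le\frac T{\delta_v}\le\frac Tn\qquad\text{for every free site }v. \tag{3.2}$$

On the other hand, $N=\sum_v\eta_v$, so the $n$ numbers $c_v$ add up to $T$. Hence equality holds throughout (3.2), and $\delta_v=n$.

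This means that the free sites are almost surely all occupied or all empty. So $\nu$ is carried by two configurations, one containing the other. Both $F$ and $N$ are at least as large on the larger one, whence $T\ge0$, a contradiction. $\square$

**4. Hard-core gases.**

4.1. *Graphs.* Fix $\lambda$, write $\mu_H=\mu_{H,\lambda}$, and let $m(H)=E_{\mu_H}[N]$. From (1.4),

$$Z_H(\lambda)\,(m(H)-1)=\lambda Z_H'(\lambda)-Z_H(\lambda)=Q_H(\lambda)-1. \tag{4.1}$$

Since $Q_H(\lambda)$ increases with $H$ and with $\lambda$, it follows that

$$m(W)\le1\qquad\text{whenever }\lambda\le\lambda_*\text{ and }W\subset\partial v\text{ for some }v. \tag{4.2}$$

LEMMA 4.1. *Let $\lambda\le\lambda_*$. For all $v\in H\subset X$, we have $\delta_v(\mu_H)\ge0$ and $m(H\setminus v)\le m(H)$.*

PROOF. We use induction on $|H|$. Put $H'=H\setminus v$ and $U=\partial v\cap H$. Then

$$\delta_v(\mu_H)=1+m(H'\setminus U)-m(H'),\qquad m(H)=m(H')+\mu_H(\eta_v=1)\,\delta_v(\mu_H).$$

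So it is enough to show that $m(H')\le1+m(H'\setminus U)$.

Draw $\eta$ from $\mu_{H'}$. Given $\eta\cap U$, the set $\eta\setminus U$ has law $\mu_W$ for some $W\subset H'\setminus U$. By the induction hypothesis, $m$ is increasing on the subsets of $H'$, and hence

$$E|\eta\setminus U|\le m(H'\setminus U).$$

Given $\eta\setminus U$, the set $\eta\cap U$ has law $\mu_W$ for some $W\subset\partial v$. By (4.2), $E|\eta\cap U|\le1$. We add the two bounds. $\square$

PROOF OF PROPOSITION 1.3. A pinning of $\mu_{H,\lambda}$ is the law of the disjoint union of a fixed set and a sample of $\mu_{W,\lambda}$, for some $W\subset H$. Thus, Lemma 4.1 gives condition (a) at every $\lambda\le\lambda_*$, and (i) follows from Proposition 1.4.

If $\lambda_*<\infty$, choose $v$ with $Q_{\partial v}(\lambda_*)=1$, and let $H=\{v\}\cup\partial v$. Then $\omega_v(\mu_{H,\lambda})=\lambda/Z_{\partial v}(\lambda)$. By (4.1), this is strictly decreasing on $[\lambda_*,\infty)$. So is the probability of the increasing event $\{v\in\eta\}$, which proves (ii).

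For unit weights,

$$Q_{\partial v}(\lambda)\le\sum_{k\ge2}(k-1)\binom\Delta k\lambda^k=1+\big((\Delta-1)\lambda-1\big)(1+\lambda)^{\Delta-1},$$

with equality if $v$ has $\Delta$ pairwise nonadjacent neighbors. This gives the last assertion. $\square$

4.2. *Proof of Proposition* 1.1. We approximate the container by weighted graphs. For bounded $F$, the expectation $E_{\mu_{\Lambda,z}}[F]$ is continuous in $z$, so in (i) we may assume that $z'<z_*$. We may also assume that $|\Lambda|>0$.

STEP 1. Let $0<\varepsilon\le1/4$. Partition $\Lambda$, up to a null set, into finitely many Borel cells of positive volume and diameter at most $\varepsilon$. Choose a point $x_c$ in each cell $c$. Let $G_\varepsilon$ be the graph on the cells in which $c\ne c'$ are adjacent when $|x_c-x_{c'}|\le1$, with weights $w_c=|c|$. We claim that $\lambda_*(G_\varepsilon)\ge z'$ for small $\varepsilon$.

Define

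$$D_k^\varepsilon=\{y\in(\mathbb R^d)^k:\ |y_i|\le1+\varepsilon\text{ for all }i,\ |y_i-y_j|>1-2\varepsilon\text{ for }i\ne j\}.$$

If $c_1,\dots,c_k$ are distinct and pairwise nonadjacent neighbors of $c$, then $\prod_i(c_i-x_c)\subset D_k^\varepsilon$. Different ordered lists give disjoint products. Therefore

$$\max_cQ_{\partial c}(z')\le\sum_{k\ge2}(k-1)\frac{|D_k^\varepsilon|}{k!}(z')^k. \tag{4.3}$$

The number of nonzero terms is bounded uniformly in $\varepsilon$, and $|D_k^\varepsilon|\downarrow k!\,Z_{B,k}$ as $\varepsilon\downarrow0$. So the right-hand side of (4.3) tends to $Q(z')<1$, as needed.

STEP 2. By Proposition 1.3, the hard-core measures of $G_\varepsilon$ at activities $z$ and $z'$ have an ordered coupling. Draw independently one uniform point in each cell, and keep the points of the occupied cells. This gives an ordered coupling of two point processes in $\Lambda$. Their densities with respect to $\ell_\Lambda$ are proportional to $z^{|\eta|}\chi_\varepsilon(\eta)$ and $(z')^{|\eta|}\chi_\varepsilon(\eta)$, where $\chi_\varepsilon$ indicates that the points lie in distinct nonadjacent cells.

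Along a sequence $\varepsilon\to0$, we have $\chi_\varepsilon\to\chi$ almost everywhere, since configurations with a distance equal to 1 form a null set. Also, $(z')^{|\eta|}$ is $\ell_\Lambda$-integrable. By dominated convergence, the two laws tend in total variation to $\mu_{\Lambda,z}$ and $\mu_{\Lambda,z'}$. This proves (i).

STEP 3. By (2.3), the intensity of $\mu_{B,z}$ at $x\in B$ is

$$\frac{z\,Z_{B\setminus(B+x)}(z)}{Z_B(z)},$$

which tends to $z/Z_B(z)$ as $x\to0$. Since $zZ_B'-Z_B=Q-1$, this limit is strictly decreasing on $[z_*,\infty)$. So, if $z_*\le z<z'$, a small ball around the origin contains fewer centers on average at activity $z'$ than at activity $z$. This proves (ii). $\square$

**5. Spins and dimers.**

5.1. *Proof of Proposition* 1.6. Let $\eta=\{v:\sigma_v=1\}$ and $t=e^{2h}$. The Ising weight is proportional to

$$t^{|\eta|}\,w^\eta\prod_{uv}\gamma_{uv}^{\eta_u\eta_v},\qquad\gamma_{uv}=e^{4J_{uv}},$$

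with positive numbers $w_v$ that do not depend on $t$. On its free sites, a pinning is a system of the same kind on a subgraph. By Proposition 1.4, it suffices to prove that $\delta_v\ge0$ in all such systems. We put $\theta=\tanh\beta$, and use the telescoping recursion of Weitz [25].

Let $u_1,\dots,u_p$ be the neighbors of $v$, and $\gamma_i=\gamma_{vu_i}$. For $0\le i\le p$, let $Z_i$ be the partition function of the system on $G-v$ in which $w_{u_j}$ is multiplied by $\gamma_j$ for all $j\le i$. Let $\omega^{(i)}$ and $\delta^{(i)}$ be the values of $\omega_{u_i}$ and $\delta_{u_i}$ in the system numbered $i-1$. Then

$$\omega_v=tw_v\frac{Z_p}{Z_0}=tw_v\prod_{i=1}^p\frac{1+\gamma_i\omega^{(i)}}{1+\omega^{(i)}}.$$

By (2.2), the logarithmic derivative of this identity is

$$\delta_v=1+\sum_{i=1}^p\theta_i\,\delta^{(i)},\qquad\theta_i=\frac{\gamma_i-1}{1+\gamma_i+\gamma_i\omega^{(i)}+1/\omega^{(i)}}. \tag{5.1}$$

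The coefficient $\theta_i$ has the sign of $J_{vu_i}$, and

$$|\theta_i|\le\frac{|\gamma_i-1|}{(1+\sqrt{\gamma_i})^2}=\tanh|J_{vu_i}|\le\theta.$$

In case (i), we have $-1/\Delta\le\theta_i\le0$. Then (5.1) gives $0\le\delta_v\le1$ by induction on the number of vertices.

In case (ii), set $M=1/(1-(\Delta-1)\theta)$. We show by the same induction that $|\delta_v-1|\le\deg(v)\theta M$. Each $u_i$ has degree at most $\Delta-1$ in $G-v$, so $|\delta^{(i)}|\le1+(\Delta-1)\theta M=M$, and (5.1) gives the claim. The hypothesis says exactly that $\Delta\theta M\le1$. Thus $\delta_v\ge0$.

For optimality, take a tree with root $o$ and $g\equiv0$. At $h=0$, the derivative of $E[\sigma_o]$ in $h$ is $\sum_xE[\sigma_o\sigma_x]$, and $E[\sigma_o\sigma_x]$ is the product of the $\tanh J_{uv}$ along the path from $o$ to $x$. Let the tree have depth $L$, with all inner vertices of degree $\Delta$. Put $J=-\beta$ on the edges at the root and $J=\beta$ elsewhere. The derivative equals

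$$1-\Delta\theta\sum_{j=0}^{L-1}\big((\Delta-1)\theta\big)^j.$$

It is negative for $L=1$ if $\Delta\theta>1$, and for large $L$ if $(2\Delta-1)\theta>1$. $\square$

5.2. *Proof of Proposition* 1.7. Let $\mathbb H=\{t\in\mathbb C:\operatorname{Re}t>0\}$, and let $P_\nu$ be the generating polynomial of $\nu$. Up to normalization, pinning a site $u$ replaces $P$ by $\lim_{x_u\to0}P$ or by $x_u\lim_{x_u\to\infty}P/x_u$. By Hurwitz's theorem on limits of nonvanishing analytic functions, every pinning $\nu$ of $\mu$ has the half-plane property.

Fix such a $\nu$ and a free site $v$. Setting all variables but $x_v$ equal to $t$, write

$$P_\nu=P_0(t)+x_vP_1(t).$$

By the previous paragraph, $P_0$ and $P_1$ have no zero in $\mathbb H$.

STEP 1. Let $f=P_0/P_1$. For $t\in\mathbb H$, the polynomial $P_\nu$ vanishes at $x_v=-f(t)$, so that $\operatorname{Re}f(t)\ge0$. Since $f(1)>0$, the minimum principle shows that $f$ maps $\mathbb H$ into $\mathbb H$. The Schwarz–Pick lemma then gives $t|f'(t)|\le f(t)$ for $t>0$. As $\omega_v(\nu^t)=t/f(t)$, we get from (2.2)

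$$\delta_v(\nu^t)=1-\frac{tf'(t)}{f(t)}\ge0.$$

Proposition 1.4 gives the first assertion.

STEP 2. Assume that $N$ has constant parity. The polynomial $P_0(t)+P_1(t)=\sum_jc_jt^j$ has nonnegative coefficients and no zero in $\mathbb H$. For such a polynomial, all minors of the Hurwitz matrix $(c_{2j-i})_{i,j}$ are nonnegative, where coefficients out of range are zero. This is the theorem of Asner [2] and Kemperman [17]; zeros on the imaginary axis are handled by replacing $t$ by $t+\varepsilon$. Two consecutive rows give

$$c_kc_{l-1}-c_{k-1}c_l\ge0\qquad\text{for }k<l\text{ of the same parity}. \tag{5.2}$$

When $k$ has the parity of $N$, we have $c_k=\nu(N=k,\eta_v=0)$ and $c_{k-1}=\nu(N=k,\eta_v=1)$, and likewise for $l$.

Now let $\tilde\mu=\mu(\cdot\,|N\in\{k,l\})$. Its pinnings have the form $\nu(\cdot\,|N\in\{k,l\})$. Under such a measure, the covariance of $\eta_v$ and $N$ is zero if $v$ is not free for $\nu$, and otherwise it is a positive multiple of the left-hand side of (5.2). So $\tilde\mu$ satisfies (a), and $\operatorname{Cov}_{\tilde\mu}(F,N)\ge0$ for increasing $F$. This is the inequality $E_\mu[F|N=k]\le E_\mu[F|N=l]$.

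STEP 3. The generating polynomial of the covered set is proportional to $\sum_M\prod_{uv\in M}w_{uv}x_ux_v$, where $M$ runs over matchings. By the theorem of Heilmann and Lieb [12] (see also [6], Theorem 10.1), it does not vanish when all the $x_v$ are in $\mathbb H$. Here $N$ is twice the number of dimers, and tilting by $t$ multiplies the dimer activity by $t^2$. Steps 1 and 2 therefore apply. $\square$

**6. Auxiliary dynamics.** In both proofs of this section, we solve a Poisson equation for a dynamics that preserves the measure. The discrete gradient of the solution prescribes where particles should be inserted, and the point is to check its sign.

6.1. *Proof of Proposition* 1.8. Fix an activity $z$ such that $\alpha:=zC_\psi\le1/2$, or $\alpha\le1$ in the repulsive case. By the continuum version of (2.1), it is enough to show that $\operatorname{Cov}(F,N)\ge0$ under $\mu^\psi_{\Lambda,z}$, for bounded increasing $F$.

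On the configurations in $\Lambda$ with $\psi>0$, we consider the birth and death process with generator

$$\mathcal Lf(\eta)=\sum_{y\in\eta}[f(\eta\setminus y)-f(\eta)]+z\int_\Lambda\kappa(y,\eta)[f(\eta\cup y)-f(\eta)]\,dy$$

(see [21], and [10] for its use as a loss network). Its total birth rate is at most $zK|\Lambda|$, so it does not explode. For $\varepsilon>0$, set

$$\varphi(\eta)=\int_0^\infty e^{-\varepsilon s}E_\eta[N(\eta_s)]\,ds,\qquad b(x,\eta)=\varphi(\eta\cup x)-\varphi(\eta),$$

where $b$ is defined for $x\notin\eta$ with $\psi(\eta\cup x)>0$. Conditioning on the first jump gives $(\varepsilon-\mathcal L)\varphi=N$.

Upper bounds on gradients of this kind are used in [26] for spectral gaps and in [23] for Stein's method. We need a lower bound.

LEMMA 6.1. *For every $\varepsilon>0$, we have $0\le b\le2$.*

PROOF. Each particle dies at rate one, so $0\le E_\eta[N(\eta_s)]-|\eta|e^{-s}\le zK|\Lambda|$. Hence $\varphi-N/(1+\varepsilon)$ is bounded, and so is $b$.

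Let $\mathcal L^x$ be the generator obtained from $\mathcal L$ by replacing $\kappa(y,\eta)$ with $\kappa(y,\eta\cup x)$. We subtract the equations for $\varphi$ at $\eta\cup x$ and at $\eta$, and use the identity $b(y,\eta\cup x)=b(x,\eta\cup y)-b(x,\eta)+b(y,\eta)$. This gives

$$(1+\varepsilon-\mathcal L^x)\,b(x,\cdot)(\eta)=g(x,\eta):=1-z\int_\Lambda[\kappa(y,\eta)-\kappa(y,\eta\cup x)]\,b(y,\eta)\,dy. \tag{6.1}$$

The bracket vanishes for almost every $y$ at which $b(y,\eta)$ is undefined. Both $b$ and $g$ are bounded, and the process $\eta^x_s$ generated by $\mathcal L^x$ does not explode. By Dynkin's formula,

$$b(x,\eta)=\int_0^\infty e^{-(1+\varepsilon)s}E_\eta[g(x,\eta^x_s)]\,ds,$$

and so

$$\inf g\le(1+\varepsilon)\,b\le\sup g. \tag{6.2}$$

Suppose that $\alpha\le1/2$, and let $M=\sup|b|$. Then $|g-1|\le M/2$, and (6.2) gives $M\le1+M/2$. Thus $M\le2$, so $g\ge0$, and $b\ge0$.

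In the repulsive case, let $M_+$ and $M_-$ be the suprema of the positive and negative parts of $b$. The bracket in (6.1) is nonnegative, so $1-M_+\le g\le1+M_-$. By (6.2),

$$M_+\le1+M_-\qquad\text{and}\qquad(1+\varepsilon)M_-\le(M_+-1)^+\le M_-.$$

Therefore $M_-=0$ and $M_+\le1$. $\square$

Now let $F$ be bounded, increasing and of mean zero. By (2.3) and Lemma 6.1,

$$E[F\cdot(-\mathcal L\varphi)]=zE\Big[\int_\Lambda\kappa(x,\eta)\,[F(\eta\cup x)-F(\eta)]\,b(x,\eta)\,dx\Big]\ge0.$$

Lemma 6.1 also gives $|\varphi-\varphi(\varnothing)|\le2N$. Since $N=\varepsilon\varphi-\mathcal L\varphi$, we obtain

$$\operatorname{Cov}(F,N)\ge\varepsilon E\big[F\cdot(\varphi-\varphi(\varnothing))\big]\ge-2\varepsilon\|F\|_\infty E[N].$$

Letting $\varepsilon\to0$ completes the proof. $\square$

6.2. *Proof of Proposition* 1.10. We treat the two cases together. Let $(X,dx)$ be $\Lambda$ with Lebesgue measure, or the vertex set with counting measure, and let $n$ be its total mass. A particle at $x$ *blocks* the points within distance 1 of $x$, including $x$ itself. The blocked set has mass at most $D$, where $D=V$ or $D=\Delta+1$. We may assume that $k\ge1$, and we have $3kD\le n$.

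For any $\xi\in X^k$, overlapping or not, let $A(\xi)$ be the set of points blocked by no coordinate of $\xi$, and let $a(\xi)\ge n-kD$ be its mass. We write $\xi^{i\to x}$ for $\xi$ with its $i$th coordinate replaced by $x$. Define a Markov kernel $P$ on $X^k$ by

$$Pf(\xi)=f(\xi)+\frac1{kn}\sum_{i=1}^k\int_{A(\xi)}[f(\xi^{i\to x})-f(\xi)]\,dx.$$

Thus, we pick $i$ and $x$ uniformly, and make the move if $x\in A(\xi)$. Let $\operatorname{Lip}(f)$ be the supremum of $|f(\xi)-f(\xi')|$ over pairs that differ in one coordinate. The next estimate is a path coupling bound in the manner of Bubley and Dyer [5].

LEMMA 6.2. *For bounded measurable $f$,*

$$\operatorname{Lip}(Pf)\le\Big(1-\frac{n-2kD}{kn}\Big)\operatorname{Lip}(f).$$

PROOF. Let $\xi$ and $\xi'$ differ only at $j$, and use the same index $i$ for both.

If $i=j$, we also use the same $x$. The results coincide when $x\in A(\xi)\cap A(\xi')$, which fails with probability at most $(k+1)D/n$. In any case they differ in at most one coordinate.

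If $i\ne j$, note that $A(\xi)\setminus A(\xi')$ and $A(\xi')\setminus A(\xi)$ each have mass at most $D$. So the two laws of the new $i$th coordinate are within $D/n$ in total variation, and we couple them optimally.

The expected number of differing coordinates is then at most

$$\frac1k\Big[\frac{(k+1)D}n+(k-1)\Big(1+\frac Dn\Big)\Big]=1-\frac{n-2kD}{kn}.\qquad\square$$

We have $\operatorname{Lip}(a)\le D$, and the oscillation of any $f$ is at most $k\operatorname{Lip}(f)$. The intervals $[\inf P^sa,\sup P^sa]$, for $s=0,1,\dots$, are nested. By Lemma 6.2 they shrink geometrically to a constant $c\ge n-kD>0$. Define

$$\varphi=\frac1{kn}\sum_{s\ge0}(P^sa-c).$$

This function is symmetric in the $k$ coordinates, and

$$kn(P\varphi-\varphi)=c-a,\qquad\operatorname{Lip}(\varphi)\le\frac D{n-2kD}\le\frac1k. \tag{6.3}$$

For $x\in A(\xi)$, set

$$q(\xi,x)=1+\sum_{i=1}^k[\varphi(\xi^{i\to x})-\varphi(\xi)].$$

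By (6.3), $q\ge0$ and $\int_{A(\xi)}q(\xi,x)\,dx=c$.

Draw $\xi$ uniformly among the nonoverlapping $k$-tuples. Draw $x\in A(\xi)$ with density $q(\xi,x)/c$, and insert it at a uniform place in the list. For a nonoverlapping $\zeta\in X^{k+1}$, let $\zeta^{(j)}$ be $\zeta$ without its $j$th coordinate. The density of the outcome at $\zeta$ is a constant times

$$\sum_{j=1}^{k+1}q(\zeta^{(j)},\zeta_j)=k+1+\sum_j\sum_{i\ne j}[\varphi(\zeta^{(i)})-\varphi(\zeta^{(j)})]=k+1,$$

where we used the symmetry of $\varphi$. So the outcome is uniform among the nonoverlapping $(k+1)$-tuples, and it contains $\xi$. $\square$

REMARK 6.3. Fix $\Delta\ge2$. Take the disjoint union of a star with $\Delta$ leaves and $p$ complete graphs on $\Delta+1$ vertices, so that $n=(p+1)(\Delta+1)$. The complete graphs carry $a_j=\binom pj(\Delta+1)^j$ independent sets of size $j$. If $p\to\infty$ and $k/n\to\rho\in(0,1/(\Delta+1))$, then $a_{k-1}/a_k\to\lambda:=\rho/(1-(\Delta+1)\rho)$. The probability that a uniform independent $k$-set contains the center of the star therefore tends to $\lambda/(\lambda+(1+\lambda)^\Delta)$. This limit is strictly decreasing for $\lambda>1/(\Delta-1)$, that is, for $\rho>1/(2\Delta)$.

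**7. Infinite volume and percolation.** Let $d\ge2$, and let $\psi$ be as in Corollary 1.9, with range $r$. Choose $z_0>0$ such that, on $(0,z_0]$, the Gibbs measure $\mu_z$ is unique and the measures $\mu^\psi_{\Lambda,z}$ increase with $z$ for every $\Lambda$. This is possible by Section 2.3 and Proposition 1.8. For hard spheres we can take $z_0=z_*$, by Proposition 1.1, Lemma A.1 and [20].

By uniqueness, $\mu^\psi_{\Lambda,z}$ converges weakly to $\mu_z$ as $\Lambda\uparrow\mathbb R^d$. Hence

$$\mu_z\prec\mu_{z'}\qquad\text{for }z\le z'\le z_0. \tag{7.1}$$

We do not know the largest interval on which (7.1) holds for hard spheres in the whole space.

PROOF OF COROLLARY 1.9. Choose $s$ with $z_0Vs^d>1$, and set $R_0=4(r+s)$. For hard spheres, Lemma A.1 allows $r=s=1$, so that $R_0=8$. Let $R\ge R_0$.

First let $z\ge z_0$, and take any Gibbs measure. Place disjoint open balls of radius $r+s$ at the sites of a planar triangular lattice of spacing $2(r+s)$. The points at distance less than $s$ from the center of a ball do not interact with its exterior. So, given the exterior configuration, the partition function of the ball is at least $1+zVs^d$, and the ball is empty with probability at most

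$$\frac1{1+z_0Vs^d}<\frac12.$$

The nonempty balls thus dominate a Bernoulli site percolation of parameter larger than $1/2$. This has an infinite cluster almost surely, since the critical value is $1/2$ [18]. Points of neighboring balls are within distance $R_0$. So $R$-percolation has probability 1.

For $z\le z_0$, the event of $R$-percolation is increasing and belongs to the tail field. By (7.1), its probability is a nondecreasing function of $z$ with values in $\{0,1\}$. Let $z_c\le z_0$ be the infimum of the activities at which it equals 1.

It remains to see that $z_c>0$. The bound on correlation functions shows that the expected number of self-avoiding paths of $n$ steps starting in a unit cube is at most $zK(zKVR^d)^n$. Hence $z_c\ge1/(KVR^d)$. $\square$

## APPENDIX

LEMMA A.1. *We have $z_*(1)=\sqrt2$. For $d\ge2$, we have $1<z_*V<2.4$, and $z_*V\to1$ as $d\to\infty$.*

PROOF. For $d=1$, $Z_{B,2}=1/2$ and $Z_{B,k}=0$ for $k\ge3$, so that $Q(z)=z^2/2$.

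In general, let $p_k$ be the probability that $k$ independent uniform points of $B$ are at mutual distances larger than 1. With $s=zV$,

$$Q(z)=\sum_{k\ge2}\frac{k-1}{k!}\,p_k\,s^k. \tag{A.1}$$

Since $\sum_{k\ge2}(k-1)/k!=1$ and $p_k<1$, we have $z_*V>1$.

Let $Y$ and $Y'$ be independent and uniform in $B$. As $d\to\infty$, we have $|Y|\to1$ and $Y\cdot Y'\to0$ in probability. So $|Y-Y'|\to\sqrt2$, and $p_k\to1$ for each $k$. For fixed $s>1$, the sum (A.1) therefore exceeds 1 when $d$ is large. Hence $z_*V\to1$.

Finally, (A.1) gives $z_*V\le\sqrt{2/p_2}$, so it is enough to check that $p_2>0.35$. For $d=2$, integrating the area of the intersection of two unit disks,

$$1-p_2=\frac2\pi\int_0^1\Big(2\arccos\frac t2-\frac t2\sqrt{4-t^2}\Big)\,t\,dt=1-\frac{3\sqrt3}{4\pi},$$

so that $p_2>0.41$. For $d\ge3$, the sign of $Y\cdot Y'$ is independent of the two norms, and the norms increase stochastically with $d$. In dimension 3, $P(|Y|^2+|Y'|^2\le1)=(\pi^3/6)/(4\pi/3)^2=3\pi/32$. Thus

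$$p_2\ge P\big(Y\cdot Y'\le0,\ |Y|^2+|Y'|^2>1\big)\ge\frac12\Big(1-\frac{3\pi}{32}\Big)>0.35.\qquad\square$$
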